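# A short self-contained proof that the two Everett–Reed classes can be recognized in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maffray and Trotignon proved that graphs with no odd hole, no long antihole and no prism can be recognized in time $O(n^9)$, and graphs with no odd hole, no long antihole and no odd prism in time $O(n^{20})$. Their proof uses the Berge graph recognition algorithm and a detector for line graphs of subdivisions of $K_4$. We give a short proof that uses neither and recognizes both classes in time $O(n^8)$. The only subroutine is breadth-first search.

## 1. Introduction

Graphs are finite and simple. **All subgraphs and paths are induced**, and we identify them with their vertex sets. A *hole* is an induced cycle of length at least four. An *antihole* is the complement of a hole, and it is *long* if it has at least five vertices.

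A *prism* consists of two disjoint triangles and three disjoint paths between them, with no other edges. It is *odd* (*even*) if all three paths have odd (even) length. A *pyramid* consists of a triangle, a further vertex called the *apex*, and paths from the apex to the three vertices of the triangle. These paths are disjoint except at the apex, at most one has length one, and there are no other edges. Every pyramid contains an odd hole, as does every prism that is neither odd nor even.

In their work on perfectly contractile graphs, Everett and Reed introduced two classes (see [8]):

- $\mathcal A$: graphs with no odd hole, no long antihole and no prism;
- $\mathcal A'$: graphs with no odd hole, no long antihole and no odd prism.

**Theorem.** *Membership of an $n$-vertex graph in $\mathcal A$, and membership in $\mathcal A'$, can be decided in time $O(n^8)$.*

**Previous results.** Maffray and Trotignon [8] obtained $O(n^9)$ for $\mathcal A$ and $O(n^{20})$ for $\mathcal A'$. Both algorithms call the Berge recognition algorithm of Chudnovsky, Cornuéjols, Liu, Seymour and Vušković [2]. The second also searches for a smallest line graph of a proper subdivision of $K_4$, by guessing 18 vertices and applying a long rerouting lemma.

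The call to [2] can now be replaced by the odd hole algorithm of Chudnovsky, Scott, Seymour and Spirkl [4]. That algorithm is simpler, but it still imports from [2] the pyramid detector and several theorems on shortest odd holes. Odd hole detection was accelerated to $O(n^8)$ by Lai, Lu and Thorup [6] and to $O(n^7)$ by Chiu, Lai and Lu [1], using three-in-a-tree. Combined with [8], this gives $O(n^7)$ for $\mathcal A$, which we do not improve. For $\mathcal A'$ I know of no earlier improvement on $O(n^{20})$.

**What is new.** We prove the recognition theorem of [8], with both of its time bounds improved, without using any outside result. There are two ideas.

1. *Any prism will do.* Given a triangle and one private neighbour of each of its vertices, we build one arbitrary prism. If it is even, a single adjacency test deals with all other prisms and pyramids on these six vertices. No smallest configuration is needed.
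2. *Minimize a change of parity instead of an odd hole.* We consider a smallest pair of paths of different parities that can be closed into holes by a common path. One of the two paths has length two, and four vertices then determine the component containing the closing path. This replaces Berge recognition.

**Borrowed ideas.** The antihole test and the case analysis in Lemma 1 appear in [8]. The crossing path in Lemma 3 appears in [8, §7] and [3, §10], and our sets $S_i,B_i$ are a simple form of the hyperprisms of [3]. Lemma 6 is an instance of cleaning, introduced by Conforti and Rao [5], and parallels results on major vertices in [2, 4]. Its inclusion–exclusion count comes from proofs of the Roussel–Rubio lemma [9] (see [7, 10]), and its use of 5-holes follows [4]. Everything we need is proved below.

**Notation.** A path $P$ has length $\ell(P)$ and interior $P^*$. The set $N(S)$ consists of the vertices outside $S$ with a neighbour in $S$, and $N[S]=S\cup N(S)$. Two sets are *complete* (*anticomplete*) if they are disjoint and all (no) edges between them are present. We write $S+x$ for $S\cup\{x\}$. Congruences are modulo 2.

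## 2. Prisms and pyramids

A *hat* of a hole $C$ is a vertex outside $C$ whose neighbours in $C$ are exactly two adjacent vertices.

**Lemma 1.** *Let $C$ be a hole, and let $R$ be a path disjoint from $C$, with distinct ends $a,c$ and with $R^*$ anticomplete to $C$. Suppose that $a$ is a hat of $C$ with neighbours $a',a''$, and that $c$ has a neighbour in $C$ but is adjacent to neither $a'$ nor $a''$. If $c$ is a hat, then $C\cup R$ is a prism. Otherwise $C\cup R$ contains a pyramid.*

*Proof.* Let $y,z$ be the first and last neighbours of $c$ on the path $C-\{a',a''\}$. If $y=z$, we have a pyramid with apex $y$. If $y,z$ are adjacent, then $c$ is a hat and we have a prism. Otherwise, deleting the vertices of this path strictly between $y$ and $z$ leaves a pyramid with apex $c$. ∎

A *frame* in $G$ consists of a triangle $A=\{a_1,a_2,a_3\}$ and vertices $x_1,x_2,x_3\notin A$ such that $a_i$ is the only neighbour of $x_i$ in $A$. Let $H$ be the subgraph on
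$$\{x_1,x_2,x_3\}\cup\bigl(V(G)\setminus N[A]\bigr).$$
The only edges between $A$ and $H$ are the three edges $a_ix_i$. The frame is *connected* if $x_1,x_2,x_3$ lie in one component of $H$. Every prism or pyramid is, for some frame, the union of $A$ and a connected subgraph of $H$ containing $x_1,x_2,x_3$.

Conversely, a connected frame yields a prism or a pyramid. Take an $x_1$–$x_2$ path $P$ in $H$. If $x_3\in P$, then $A\cup P$ is a pyramid. Otherwise take a shortest path $Q$ in $H$ from $x_3$ to $N(P)$, and apply Lemma 1 to the hole $P+a_1+a_2$ and the path $Q+a_3$.

**The frame test.** Given a connected frame, carry out this construction. If it does not yield an even prism, the frame *fails*.

Otherwise the prism consists of $A$ and three odd paths $P_i$ from $x_i$ to $b_i$, where $b_1b_2b_3$ is its second triangle. For $\{i,j,k\}=\{1,2,3\}$, define
$$S_i=\text{the component of }H-N[P_j\cup P_k]\text{ containing }P_i-b_i,\qquad B_i=N(S_i)\cap H.$$
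The frame *passes* if $B_1,B_2,B_3$ are pairwise complete, and *fails* otherwise.

The test takes time $O(n^2)$. An *$i$-rung* is a path from $x_i$ to a vertex of $B_i$ with all its other vertices in $S_i$. Every vertex of $B_i$ is the end of an $i$-rung, and $P_i$ is an $i$-rung.

**Lemma 2.** *Suppose that every connected frame passes. Then $G$ has no pyramid, and if $G$ has an odd prism, it has an odd hole.*

*Proof.* Let $K$ be a prism or pyramid, and consider a frame for it. The set $B_i$ is complete to $b_k$, while $S_j$ is anticomplete to $b_k$. So $S_j$ avoids $B_i$. Since $S_j$ is connected and contains $x_j\notin S_i$, it also avoids $S_i$. Thus the three sets $S_i\cup B_i$ are disjoint, and the edges between them are exactly those joining different sets $B_i$.

The connected graph $K-A$ contains $x_i$ and is not contained in $S_i$, so it contains an $i$-rung $R_i$. Then $A\cup R_1\cup R_2\cup R_3$ is a prism inside $K$. A pyramid contains no prism, and no prism properly contains another, so $K$ is this prism. If $K$ is odd, then $R_1$ is even, and $R_1\cup P_2\cup\{a_1,a_2\}$ is an odd hole. ∎

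**Lemma 3.** *If $G$ has no odd hole and no odd prism, then every connected frame passes.*

*Proof.* There is no pyramid and every prism is even, so the construction yields an even prism. Let $C_i$ be the hole $P_j\cup P_k\cup\{a_j,a_k\}$. We first show:

$$x_i\text{ and }x_j\text{ lie in different components of }H-N[P_k].\tag{1}$$

Suppose not, say for $k=3$. Let $Q$ be the interior of a shortest path from $P_1-b_1$ to $P_2-b_2$ in $H-N[P_3]$. For $i=1,2$, exactly one vertex $q_i$ of $Q$ has a neighbour in $P_i-b_i$. The vertices $q_1,q_2$ are the ends of $Q$ and may be equal. Let $y_i$ be the neighbour of $q_i$ on $P_i$ nearest to $x_i$.

Follow the path $a_1P_1y_1Q$ to the first vertex after $a_1$ with a neighbour in $C_1$. By Lemma 1 this vertex is a hat of $C_1$. It lies in $Q$, so its two neighbours in $C_1$ lie in $P_2$. One of them is not $b_2$, so the vertex is $q_2$. We obtain a prism having $a_2P_2y_2$ as one of its three paths, so this path is even.

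Symmetrically, $q_1$ is a hat of $C_2$, no other vertex of $Q$ has a neighbour in $P_1$, and $a_1P_1y_1$ is even. Also $Q$ is even, since either $q_1=q_2$ or $C_3\cup Q$ is a prism. These three even paths and the edges $a_1a_2$, $y_1q_1$, $y_2q_2$ form an odd hole. This proves (1).

Now let $y\in B_1$ be the end of a 1-rung $R$. By Lemma 1 applied to $R+a_1$, the vertex $y$ is a hat of $C_1$. By (1), its two neighbours cannot both lie in $P_2$ or both lie in $P_3$. Hence they are $b_2,b_3$. So $C=R\cup P_3\cup\{a_1,a_3\}$ is a hole with hat $a_2$.

Let $y'\in B_2$ be the end of a 2-rung $R'$. By symmetry, $b_3$ is its only neighbour in $P_3$. By Lemma 1, the first vertex of $R'$ with a neighbour in $C$ is a hat of $C$. By (1), $S_2$ is anticomplete to $C-y$, so this hat is not in $S_2$ and must be $y'$. Its neighbours in $C$ are therefore $b_3$ and $y$. Thus $B_1$ is complete to $B_2$, and the other pairs are symmetric. ∎

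## 3. Odd holes

Let $F$ be a connected set, and let
$$s\in N(F),\qquad a\in N(s)\setminus N[F],\qquad t\in N(F)\setminus N[s].$$
Take a shortest $s$–$t$ path with interior in $F$, and a shortest $a$–$t$ path with interior anticomplete to $F+s$. If the latter exists, the two paths and the edge $sa$ form a hole $Z(F,s,a,t)$. Ties are broken arbitrarily.

Given a vertex $v$, call this a *test hole for $v$* if either

- $F=\{v\}$, or
- $F$ is the component containing $v$ of $G-N[S]$, for some set $S$ with $a\in S$ and $|S|\le4$.

There are $O(n^5)$ choices of $(F,s,a)$. For each, two breadth-first searches give the lengths for all $t$. So the lengths of all test holes for $v$ can be computed in time $O(n^7)$.

**Proposition 4.** *Suppose that $G$ has no pyramid and no antihole on seven vertices. If $G$ has an odd hole but $G-v$ has none, then some test hole for $v$ is odd.*

We assume these hypotheses for the rest of the section.

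A *switch* is a pair of paths $M,M'$ in $G-v$, with the same ends $s,t$ and of different parities, such that some connected set anticomplete to $M^*\cup M'^*$ contains a neighbour of $s$ and a neighbour of $t$. Its *size* is $\max(\ell(M),\ell(M'))$. An $s$–$t$ path $D$ with interior in that connected set is a *closing path*. One of the holes $D\cup M$ and $D\cup M'$ is odd, so $v\in D^*$.

Let $t,v,s,a$ be consecutive vertices of an odd hole $C$. The test hole $Z=Z(\{v\},s,a,t)$ exists. If it is odd we are done, and otherwise $C-v$ and $Z-v$ form a switch. So we may fix a switch $M,M'$ of minimum size $\mu$, with ends $s,t$ and closing path $D$. Write $M=p_0\dots p_\mu$ for its longer path, with $p_0=s$. Minimality gives the following rule.

> **(P)** Two paths in $G-v$ with the same ends, both of length less than $\mu$, have the same parity if their interiors are anticomplete to a connected set in which both ends have neighbours.

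**Lemma 5.** *$M'$ has length two.*

*Proof.* Suppose that $M'=q_0\dots q_k$, with $q_0=s$ and $3\le k<\mu$. We use the following observation.

> Two $s$–$t$ paths in $M\cup M'$ of length at most $\mu$ that share their first edge, or their last edge, have the same parity.

To see this, delete $s$ and apply (P) with $D^*+s$, or do the same with $t$.

In particular $q_1\ne p_1$, so $q_1\notin M$. Let $p_i$ be the last neighbour of $q_1$ on $M$. Then $i<\mu$, since $k\ge3$. Suppose that $i\ge2$. By the observation, $sq_1p_i\dots p_\mu$ has the parity of $M'$, so $i$ is odd. But then $p_0\dots p_i$ and $sq_1p_i$ violate (P), with the connected set $D^*\cup\{p_{i+1},\dots,p_\mu\}$. Hence $i\le1$.

The same argument applies with the two paths, or the two ends, exchanged. So none of $p_1,q_1,p_{\mu-1},q_{k-1}$ lies on both paths, and the only possible edges between $M^*$ and $M'^*$ at these vertices are $p_1q_1$ and $p_{\mu-1}q_{k-1}$.

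Suppose next that $p_i$ and $q_j$ are equal or adjacent, with $2\le i\le\mu-2$ and $2\le j\le k-2$. The sets
$$\{p_0,\dots,p_i,q_j,\dots,q_k\}\quad\text{and}\quad\{q_0,\dots,q_j,p_i,\dots,p_\mu\}$$
contain $s$–$t$ paths of total length at most $\mu+k+2\le2\mu+1$. One of these has length at most $\mu$. It shares its first edge with one of $M,M'$ and its last edge with the other, contradicting the observation.

Thus $M^*$ and $M'^*$ are disjoint, and only $p_1q_1$ and $p_{\mu-1}q_{k-1}$ can join them. If neither edge is present, $M\cup M'$ is an odd hole in $G-v$. If both are present, $M^*\cup M'^*$ is one. If exactly one is present, $M\cup M'\cup D$ is a pyramid. Each case is a contradiction. ∎

So $M'=sut$ for some vertex $u$, and $\mu$ is odd. Put $a=p_1$ and $b=p_{\mu-1}$. Let $F$ be the component of $G-N[M^*+u]$ containing $D^*$. Then $v\in F$ and $s,t\in N(F)$.

**Lemma 6.** *For some $c\in M^*$, the set $F$ is a component of $G-N[\{u,a,b,c\}]$.*

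*Proof.* Put $X=N(F)\setminus N[\{u,a,b\}]$. It suffices to find $c\in M^*$ adjacent to every vertex of $X$. We may assume that $X\ne\emptyset$. Every vertex of $X$ lies outside $M$ and has a neighbour in $I=\{p_2,\dots,p_{\mu-2}\}$. In particular $\mu\ge5$.

For $w\in X+u$, let $E_w$ be the set of edges of $M$ with both ends adjacent to $w$. Since $G-v$ has no odd hole, successive neighbours of $w$ along $M$ are adjacent or at even distance. So if $p_i,p_j$ are its first and last neighbours, then
$$|E_w|\equiv j-i.\tag{2}$$
In particular $|E_u|$ is odd. It follows that $u$ also has a neighbour in $I$. Otherwise $u$ would be adjacent to exactly one of $a,b$, and $D\cup M+u$ would be a pyramid.

For distinct nonadjacent $w,w'\in X+u$, a *link* is a $w$–$w'$ path with interior in $M$. It is *inner* if it avoids $s$ and $t$. Both $w$ and $w'$ have neighbours in $I$, so some link has its interior in $I$, and no link has an interior properly containing $I$. We record two facts.

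- An inner link has length at most $\mu-2$ and avoids at least one of $a,b$.
- Any other link has interior $p_0\dots p_i$ or $p_j\dots p_\mu$, where $p_i$ is the first, or $p_j$ the last, neighbour on $M$ of one of its ends.

**(a)** *For $w\in X$, the first neighbour $p_i$ has even index, the last neighbour $p_j$ has odd index, and all $w$–$u$ links are even.*

Let $L$ be an inner $w$–$u$ link avoiding $b$. If $j=\mu$, then $L+t$ is a hole in $G-v$, so $L$ is even. If $j<\mu$, apply (P) with $F$ to the paths $L+t$ and $wp_j\dots p_\mu$. In both cases $\ell(L)\equiv j+1$. A $w$–$u$ link through $t$ has length $\mu-j+2\equiv j+1$ as well.

Symmetrically, inner $w$–$u$ links avoiding $a$, and $w$–$u$ links through $s$, have length congruent to $i$. A link with interior in $I$ shows that $i\equiv j+1$. Thus all $w$–$u$ links have the parity of $i$, and $|E_w|$ is odd by (2).

Suppose that $i$ is odd. Then $u,w$ have no common neighbour on $M$. Cut $M$ into pieces at the neighbours of $u$ and of $w$. The pieces whose ends are both adjacent to $u$, or both adjacent to $w$, have total length congruent to $|E_u|+|E_w|\equiv0$. The other pieces are interiors of links, so they are odd. Their number is even, since both ends of $M$ are adjacent to $u$. So $\mu$ is even, a contradiction. This proves (a).

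**(b)** *If $T\subseteq X+u$ is a nonempty stable set and all links between its members are even, then $\bigl|\bigcap_{w\in T}E_w\bigr|$ is odd.*

Mark the vertices of $M$ that have a neighbour in $T$. By (a), and since $u$ is adjacent to $p_0$ and $p_\mu$, the first marked vertex has even index and the last has odd index.

Consider the piece between two successive marked vertices. If its ends have a common neighbour in $T$, it is even or is an edge of $\bigcup_{w\in T}E_w$. Otherwise it is the interior of a link, and so is even. Every edge of the union is a piece. Hence, by inclusion–exclusion,
$$1\equiv\Bigl|\bigcup_{w\in T}E_w\Bigr|\equiv\sum_{\emptyset\ne U\subseteq T}\Bigl|\bigcap_{w\in U}E_w\Bigr|.$$
By induction on $|T|$, the $2^{|T|}-2$ terms with $U\ne T$ are odd. So the remaining term is odd, proving (b).

**(c)** *All links are even.*

By (a), we need only consider nonadjacent $w,w'\in X$. By (a) and (b), $E_u\cap E_w\ne\emptyset$. So $u,w$ have a common neighbour $z\in I$ of even index. Choose $z'$ likewise for $u,w'$. The vertices $z,z'$ are equal or nonadjacent, so $\{w,z,u,z',w'\}$ contains a $w$–$w'$ path of length 2 or 4. By (P) with $F$, every inner $w$–$w'$ link is even. The other links are even by the index parities in (a). This proves (c).

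**(d)** *If $w,w'\in X$ are adjacent, then one of $E_u\cap E_w$ and $E_u\cap E_{w'}$ contains the other.*

Otherwise there are edges $xy\in E_u\cap E_w$ and $x'y'\in E_u\cap E_{w'}$ such that $xw'$ and $x'w$ are non-edges. Since $uxww'x'$ is not a 5-hole, $x$ is adjacent to $x'$. Also $y\ne x'$ and $y'\ne x$, so $y,x,x',y'$ are consecutive on $M$. Since $uyww'x'$ is not a 5-hole, $y$ is adjacent to $w'$. Symmetrically, $y'$ is adjacent to $w$. Now $u,w,x',y,y',x,w'$, in this order, form a hole in the complement of $G$. This contradiction proves (d).

Finally, for each inclusion-minimal set in the family $\{E_u\cap E_w:w\in X\}$, choose one vertex $w$ giving that set. By (d), the chosen vertices together with $u$ form a stable set. By (b) and (c), some edge belongs to all the minimal sets, and hence to $E_w$ for every $w\in X$. This edge lies in $I$, and either of its ends serves as $c$. ∎

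*Proof of Proposition 4.* Let $d$ be the length of a shortest $s$–$t$ path with interior in $F$. Let $R$ be a shortest $a$–$t$ path with interior anticomplete to $F+s$. The even path $M-s$ is a candidate for $R$, so $R$ exists and $\ell(R)<\mu$. By (P) with $F+s$, the path $R$ is even.

By Lemma 6, both $Z(F,s,u,t)$ and $Z(F,s,a,t)$ are test holes for $v$. Their lengths are $d+2$ and $d+1+\ell(R)$, so one of them is odd. ∎

## 4. Proof of the theorem

Number the vertices $v_1,\dots,v_n$, and let $G_r$ be the subgraph on $v_1,\dots,v_r$. The algorithm is as follows.

1. Reject if $G$ has a long antihole. To test this, work in the complement, and check for each three-vertex path $xyz$ whether some $x$–$z$ path has its interior outside $N[y]\cup(N(x)\cap N(z))$.
2. For $\mathcal A$, reject if some frame is connected. For $\mathcal A'$, reject if some connected frame fails the frame test.
3. For $r=1,\dots,n$, reject if some test hole for $v_r$ in $G_r$ is odd.
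4. Otherwise accept.

Step 1 takes time $O(n^5)$. Step 2 spends $O(n^2)$ on each of $O(n^6)$ frames. Step 3 spends $O(n^7)$ on each $r$. The total is $O(n^8)$.

Every rejection is correct. This is clear in Steps 1 and 3. In Step 2 it holds for $\mathcal A$ because a connected frame yields a prism or a pyramid, and for $\mathcal A'$ by Lemma 3.

Suppose that $G$ is accepted. It has no long antihole by Step 1. It has no pyramid by Step 2, using Lemma 2 in the case of $\mathcal A'$. If $G$ had an odd hole, take the least $r$ such that $G_r$ has one. Proposition 4, applied to $G_r$ and $v_r$, shows that Step 3 would reject. So $G$ has no odd hole. In the case of $\mathcal A$, no frame is connected, so $G$ has no prism. In the case of $\mathcal A'$, Lemma 2 shows that $G$ has no odd prism. Thus $G$ belongs to the class. ∎

**Remark.** Lemmas 1–3 alone decide in time $O(n^8)$ whether a graph with no odd hole has an odd prism. So if Berge recognition is taken as given, as it is in [8], all of Section 3 can be omitted.
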